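\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\id{id}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\End{End}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\dvol{dvol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Harmonic metrics and semi-simpleness without compactness}
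\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu and Zhang proved that a vector bundle with connection over a compact Riemannian manifold has a harmonic metric exactly when it is semi-simple. We extend their theorem to arbitrary Riemannian manifolds, assuming only a condition on the local holonomy outside a compact set. In particular, every flat bundle over a noncompact manifold has a harmonic metric. A real-analytic connection over a noncompact manifold has a harmonic metric for every Riemannian metric on the base if and only if its pull-back to the universal cover is semi-simple. This fails for smooth connections. We also prove a Runge theorem for harmonic maps, and deduce that every map from a noncompact Riemannian manifold to a complete manifold of nonpositive curvature is homotopic to a harmonic map.
\end{abstract}

\section{Introduction}
On a compact manifold, the existence of a canonical metric on a bundle is usually governed by an algebraic stability condition. On a noncompact manifold, the known theorems add assumptions on the geometry at infinity and on a background metric. The purpose of this paper is to find out what governs the existence of harmonic metrics when no such assumption is made. Throughout, $(M,g)$ is a connected Riemannian manifold without boundary, of dimension $n\geq2$ and not necessarily complete, and $E$ is a vector bundle of rank $r$ over $\mathbb{K}=\mathbb{R}$ or $\mathbb{C}$ with a smooth connection $\nabla$.

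The pair $(E,\nabla)$ is \emph{simple} if it has no nontrivial invariant sub-bundle, and \emph{semi-simple} if it is a direct sum of simple ones. A metric $H$ on $E$ gives a decomposition $\nabla=\nabla_H+\psi_H$, in which $\nabla_H$ preserves $H$ and $\psi_H$ is self-adjoint. The metric is \emph{harmonic} if
\begin{equation}
\nabla_H^\ast\psi_H=0.
\end{equation}
Wu and Zhang \cite[Theorem 1.1]{WZ23} proved that, for compact $M$ and arbitrary $\nabla$, a harmonic metric exists if and only if $(E,\nabla)$ is semi-simple.

Let $F$ be the curvature of $\nabla$, and let $\fh_x\subseteq\End(E_x)$ be the $\mathbb{K}$-span of the identity and of the values at $x$ of all
\begin{equation}
\nabla_{Y_1}\cdots\nabla_{Y_l}\bigl(F(Y,Y')\bigr),\qquad l\geq0,
\end{equation}
where $Y,Y',Y_i$ are vector fields. We call $\nabla$ \emph{regular} on an open set if $\dim\fh_x$ is locally constant there. Flat and projectively flat connections are regular, and so are real-analytic connections \cite[Chapter II, \S10]{KN}. We call $\nabla$ \emph{locally semi-simple} on an open set if it is regular there and each $\fh_x$ acts completely reducibly on $E_x$. Finally, $\nabla$ is \emph{semi-simple at infinity} if it is locally semi-simple outside some compact set. This holds, for example, if outside a compact set $\nabla$ is projectively flat, or satisfies $\fh_x=\End(E_x)$.

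Our main result is the following (see Section \ref{sec:exist}).
\begin{theorem}\label{thmA}
Let $(E,\nabla)$ be semi-simple at infinity, over an arbitrary Riemannian manifold $(M,g)$. Then it admits a harmonic metric if and only if $M$ is noncompact or $(E,\nabla)$ is semi-simple.
\end{theorem}
For compact $M$ the hypothesis is empty and the statement is the theorem of Wu and Zhang, which we quote. What we prove is the noncompact case. For regular connections we also obtain a converse (see Section \ref{sec:obstr}).
\begin{theorem}\label{thmB}
Let $M$ be noncompact and let $\nabla$ be regular on $M$, for instance real-analytic. The following are equivalent.
\begin{enumerate}
\item The pull-back of $(E,\nabla)$ to the universal cover is semi-simple.
\item $(E,\nabla)$ admits a harmonic metric for every Riemannian metric on $M$.
\item $(E,\nabla)$ admits a harmonic metric for every complete Riemannian metric on $M$.
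\end{enumerate}
\end{theorem}
Thus the part played by the holonomy group on a compact manifold is played by the restricted holonomy group on a noncompact one.
\begin{corollary}\label{corA}
Every flat or projectively flat bundle over a noncompact Riemannian manifold admits a harmonic metric. Every semi-simple real-analytic connection, over any Riemannian manifold, admits a harmonic metric.
\end{corollary}
One would like the second assertion for all smooth connections. That statement is false on every noncompact manifold, so the hypothesis of Theorem \ref{thmA} and the regularity in Theorem \ref{thmB} cannot be omitted.
\begin{theorem}\label{thmC}
Over every noncompact $(M,g)$, the trivial bundle of rank two has a smooth connection which is simple, remains simple on the universal cover, and admits no harmonic metric.
\end{theorem}

We now recall the earlier work. For flat bundles over compact manifolds, the criterion is due to Donaldson \cite{Do87} and Corlette \cite{Co88}. Over noncompact manifolds, flat bundles were studied by Corlette \cite{Co92} under a finite energy assumption, and on punctured curves and quasi-projective varieties by Simpson \cite{Si90}, Jost--Zuo \cite{JZ}, Biquard--Boalch \cite{BB}, Mochizuki \cite{Mo09} and Collins--Jacob--Yau \cite{CJY}. The results closest to ours are those of Wu--Zhang \cite{WZ21} and Geng--Shen--Zhang \cite{GSZ}. The first treats analytically stable flat bundles, and the second treats Hermitian--Poisson metrics on simple projectively flat bundles over Gauduchon manifolds of finite volume. Both impose potential-theoretic conditions on the base and require a background metric with controlled tension. In return, their solutions are comparable to the background metric. We claim neither control at infinity nor uniqueness. We also do not decide existence for one given $g$ when $\nabla$ fails to be semi-simple at infinity.

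The flat case is a special case of a theorem on harmonic maps (see Theorem \ref{runge} and Corollary \ref{ES}).
\begin{theorem}\label{thmD}
Let $M$ be noncompact and let $X$ be a Hadamard manifold. Every homomorphism $\pi_1(M)\to\mathrm{Isom}(X)$ admits an equivariant harmonic map $\tilde M\to X$. In particular, every continuous map from $M$ to a complete manifold of nonpositive sectional curvature is homotopic to a harmonic map.
\end{theorem}
This is the theorem of Eells and Sampson \cite{ES} for open manifolds. The earlier versions that we know of, such as \cite{SY76,LT91,DW}, assume finite energy or conditions on the tension field and on the geometry of $M$.

The proofs rest on two new tools. The first is a nonlinear version of the Runge theorem of Lax and Malgrange \cite{Lax,Ma}, which handles the directions in which $\nabla$ is flat. The second handles the other directions. It says that the norm of the curvature of a regular connection in a harmonic metric has an interior bound that does not depend on the metric. This is an estimate of Keller--Osserman type \cite{Os}, and it borrows from Simpson's main estimate \cite{Si90} the idea of bounding an endomorphism by its commutator with its adjoint. To pass from the ends of $M$ to all of $M$ we use the limiting argument of Uhlenbeck--Yau and Simpson \cite{UY,Si88}, in the form given in \cite{Mo20,WZ21,WZ23}.

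\section{Harmonic sections of Hadamard bundles}
\subsection{Preliminaries}
From now on $M$ is noncompact. A \emph{domain} is a relatively compact open set with smooth boundary, possibly disconnected. A domain $\Omega$ is \emph{Runge} if no component of $M\setminus\ol\Omega$ is relatively compact. By filling in such components, one sees that $M$ is exhausted by connected Runge domains. We use four classical facts.
\begin{itemize}
\item A harmonic function on a connected manifold that vanishes on a nonempty open set is zero \cite{Ar}.
\item On a connected noncompact manifold, $\Delta:C^\infty\to C^\infty$ is surjective \cite{Ma,GW}.
\item A bounded harmonic map from $\mathbb{R}^n$ to a Hadamard manifold is constant \cite{Ch}.
\item On a connected manifold of dimension at least two, compactly supported diffeomorphisms act transitively on $k$-tuples of distinct points.
\end{itemize}

A \emph{Hadamard bundle} $\cX\to M$ is a bundle whose fibre is a Hadamard manifold $X$ and whose structure group is $\mathrm{Isom}(X)$, equipped with a connection. Parallel transport along the geodesics issuing from $x$ turns a section $u$ into a map from a neighbourhood of $x$ to the fibre $\cX_x$. We define $\tau(u)(x)$ to be the tension field of this map at $x$, and call $u$ \emph{harmonic} if $\tau(u)=0$. In a fixed trivialization, $\tau(u)$ is the usual tension field plus terms of degree at most one in $du$. If $\cX$ is flat, harmonic sections are the same as equivariant harmonic maps.

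The function $(\dist^2+\epsilon^2)^{1/2}$ on $X\times X$ is smooth, convex and $1$-Lipschitz in each variable. The composition formula and the limit $\epsilon\to0$ give, as in \cite{SY79},
\begin{equation}\label{comp}
\Delta\dist(u,u')\geq-|\tau(u)|-|\tau(u')|
\end{equation}
in the sense of distributions. Suppose that $u$ is only continuous, and smooth up to a hypersurface from either side. Then Green's formula shows that \eqref{comp} remains true if $|\tau(u)|$ is read as the measure
\begin{equation}\label{measure}
|\tau(u)|\dvol_g+\bigl|[\pa_\nu u]\bigr|\,d\sigma,
\end{equation}
where $[\pa_\nu u]$ is the jump of the normal derivative and $d\sigma$ is the area of the hypersurface.

The next lemma is well known for maps \cite{Ha} and for metrics \cite{WZ21}. We include a proof that covers the cases we need.
\begin{lemma}\label{dirichlet}
\emph{(1)} A locally uniformly bounded sequence of harmonic sections has a subsequence converging in $C^\infty_{\rm loc}$.

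\emph{(2)} For a domain $\Omega$, every smooth section over $\pa\Omega$ extends to a harmonic section that is smooth on $\ol\Omega$.
\end{lemma}
\begin{proof}
Consider sections with values in a fixed compact set and with uniformly bounded tension, either on a ball or on $\ol\Omega$ with fixed smooth boundary values. We claim that their derivatives are bounded, locally in the first case and globally in the second. If not, rescale at a maximum point of the derivative, weighted in the first case by the distance to the boundary. By the $W^{2,p}$ estimates, the rescaled maps subconverge in $C^1_{\rm loc}$ to a nonconstant bounded harmonic map into $X$. It is defined on $\mathbb{R}^n$, or on a half-space with constant boundary value. The first possibility is excluded by \cite{Ch}. In the second, the distance to the boundary value is bounded, subharmonic and zero on the boundary, so it vanishes. This proves the claim, and (1) follows by elliptic regularity.

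For (2), extend the boundary values to a smooth section $u_0$ and put $u_1=\exp_{u_0}(-\tau(u_0))$. Following a device from \cite{LT95}, consider
\[
\tau(u)+t\exp_u^{-1}u_1=0,\qquad u|_{\pa\Omega}=u_0,\qquad 0\leq t\leq1,
\]
which $u_0$ solves for $t=1$. Since the curvature of $X$ is nonpositive and $\dist^2$ is convex, an element $\xi$ of the kernel of the linearization satisfies $\Delta|\xi|^2\geq0$. (At each point, use the radial trivialization and the usual Jacobi operator.) So $\xi=0$. The linearization has index zero, hence is invertible, and the set of solvable $t$ is open. For a solution, $\tau(u)$ points away from $u_1$, so the proof of \eqref{comp} gives $\Delta\dist(u,u_1)\geq-|\tau(u_1)|$. This bounds $u$ uniformly. By the claim and elliptic regularity the set is also closed, and it contains $0$.
\end{proof}

\subsection{An approximation result}
A harmonic function followed by a geodesic is a harmonic map, however large the function is. This allows us to realize almost arbitrary normal derivatives on the boundary of a domain which reaches outside the region of interest.
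\begin{lemma}\label{absorb}
Let $V$ be a connected domain that is not contained in a compact set $Q$. Let $p\in X$, let $\xi:\pa V\to T_pX$ be continuous, and let $\kappa>0$. There is a smooth map $w:\ol V\to X$ with $w=p$ on $\pa V$ and
\[
\int_{V\cap Q}|\tau(w)|+\int_{\pa V}|\pa_\nu w-\xi|<\kappa.
\]
\end{lemma}
\begin{proof}
Approximate $\xi$ within $\kappa/2$ in $L^1(\pa V)$ by a finite sum $\sum f_je_j$, where the $e_j$ are unit vectors, $f_j\in C_c^\infty(\sigma_j)$, and the $\sigma_j$ are disjoint connected open subsets of $\pa V$. Take a collar $\pa V\times[0,1)$ in $\ol V$, and a compactly supported diffeomorphism $\Phi$ of $V$ that moves a point of each $\sigma_j\times(0,1)$ into $V\setminus Q$. The sets $G_j=\Phi(\sigma_j\times(0,1))$ are open, connected and disjoint, and none lies in $Q$. Choose $h_j^0\in C^\infty(\ol V)$ with $h_j^0=0$ and $\pa_\nu h_j^0=f_j$ on $\pa V$, supported in $\supp f_j\times[0,t_0]$, where $t_0$ is so small that $\Phi$ is the identity on $\pa V\times(0,t_0]$.

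The functions $\Delta\phi$ with $\phi\in C_c^\infty(G_j)$ are dense in $L^1(G_j\cap Q)$. Indeed, a bounded function on $G_j\cap Q$ that annihilates them all, extended by zero, is harmonic on $G_j$ and vanishes on $G_j\setminus Q$, so it is zero. Hence there are $h_j=h_j^0-\phi_j$, with $\phi_j\in C_c^\infty(G_j)$, such that $\sum_j\int_{V\cap Q}|\Delta h_j|<\kappa/2$. Put
\[
w=\exp_p\Bigl(\sum_jh_je_j\Bigr).
\]
The $h_j$ have disjoint supports, so near each point $w$ is one of the $h_j$ followed by a unit speed geodesic. Thus $|\tau(w)|=\sum|\Delta h_j|$, and $\pa_\nu w=\sum f_je_j$ on $\pa V$.
\end{proof}

\begin{proposition}\label{onestep}
Let $\cX$ be flat, let $\Omega$ be a Runge domain, and let $\Omega'\supset\ol\Omega$ be a domain. Let $u$ be a harmonic section, smooth on $\ol\Omega$. For every compact $Q\subset\Omega$ and every $\epsilon>0$ there is a harmonic section $u'$, smooth on $\ol{\Omega'}$, with $\dist(u,u')\leq4\epsilon$ on $Q$.
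\end{proposition}
\begin{proof}
Extend $u$ smoothly to $M$ and write $\Sigma=\pa\Omega$. Take a collar $\Sigma\times[-1,1]$ disjoint from $Q$, with $\Omega$ on the negative side, and a smooth triangulation of $\Sigma$ with open top-dimensional simplices $\sigma_i$. If the collar is thin and the triangulation is fine, there are parallel sections $p_i$ over $\ol\sigma_i\times[-1,1]$ with $\dist(u,p_i)<\epsilon$.

Since $\Omega$ is Runge, there is a compactly supported diffeomorphism $\Phi$ of $M\setminus\ol\Omega$ that moves a point of each $\sigma_i\times(0,1)$ to a point $y_i\notin\ol{\Omega'}$. Extend $\Phi$ by the identity and put $U_i=\Phi(\sigma_i\times(-1,1))$. These sets are open, connected and disjoint, and $U_i\cap\ol\Omega=\sigma_i\times(-1,0]$. As $\cX$ is flat and $\ol U_i$ is simply connected, the restriction of $p_i$ to $\ol\sigma_i\times[-1,0]$ extends to a parallel section over $\ol U_i$, which we again call $p_i$. Fix a domain $\Omega''$ containing $\ol{\Omega'}$ and all the $\ol U_i$.

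Now choose connected domains $V_i\Subset U_i$ with $y_i\in V_i$. We may take them so large that $\Sigma\setminus\bigcup V_i$ has area as small as we please. Let $u_1$ equal $p_i$ on $\ol V_i$ and $u$ on $\pa\Omega''$, and let it be harmonic on $\Omega''\setminus\bigcup\ol V_i$. Put $\rho=\dist(u,u_1)$. By \eqref{comp} and the maximum principle,
\[
\rho\leq\max_i\max_{\ol U_i}\dist(u,p_i)+C(\Omega'')\max_{\ol{\Omega''}}|\tau(u)|,
\]
and this bound does not depend on the $V_i$. On $\ol V_i\cap\ol\Omega$ we have $\rho<\epsilon$, and elsewhere in $\Omega$ the function $\rho$ is subharmonic. So $(\rho-\epsilon)^+$ is subharmonic in $\Omega$, and its boundary values vanish outside $\Sigma\setminus\bigcup V_i$. The Poisson kernel of $\Omega$ is bounded on $Q\times\Sigma$. We can therefore fix the $V_i$ so that
\begin{equation}\label{fingers}
\dist(u,u_1)\leq2\epsilon\quad\text{on }Q.
\end{equation}

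Over $U_i$ the bundle is trivialized by parallel sections. Apply Lemma \ref{absorb} to $V_i$, the compact set $\ol{\Omega'}$, the point $p_i$, and the normal derivative of $u_1$ computed from outside $V_i$. Replace $u_1$ on $V_i$ by the resulting map. We obtain a continuous, piecewise smooth section $u_2$, equal to $u_1$ on $Q$. Its tension measure \eqref{measure}, which we call $\mu$, is supported in $\bigcup\ol V_i$, and $\mu(\Omega')$ is as small as we please.

Let $u'$ be harmonic on $\Omega'$, with smooth boundary values within $\epsilon$ of $u_2$. If $G$ is the positive Green function of $\Omega'$, then \eqref{comp} gives
\[
\dist(u_2,u')(x)\leq\epsilon+\int_{\Omega'}G(x,y)\,d\mu(y).
\]
Since $Q$ is disjoint from $\bigcup\ol V_i$, the function $G(x,y)$ is bounded for $x\in Q$ and $y\in\Omega'\cap\bigcup\ol V_i$. So the integral can be made at most $\epsilon$ on $Q$. Together with \eqref{fingers}, this finishes the proof.
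\end{proof}

\subsection{Consequences}
\begin{theorem}\label{runge}
Let $\cX$ be a flat Hadamard bundle over a noncompact manifold $M$, and let $\Omega$ be a Runge domain. Every harmonic section over $\Omega$ that is smooth on $\ol\Omega$ is a limit in $C^\infty_{\rm loc}(\Omega)$ of harmonic sections over $M$. In particular, $\cX$ has a harmonic section.
\end{theorem}
\begin{proof}
Let $u_0$ be the given section, let $Q\subset\Omega$ be compact and let $\epsilon>0$. Exhaust $M$ by Runge domains $\Omega=\Omega_0\Subset\Omega_1\Subset\cdots$, and put $\Omega_{-1}=\emptyset$. Proposition \ref{onestep} gives successively harmonic sections $u_{k+1}$ over $\ol\Omega_{k+1}$ that are within $2^{-k-1}\epsilon$ of $u_k$ on $Q\cup\ol\Omega_{k-1}$. They converge locally uniformly. By Lemma \ref{dirichlet}(1), the limit is harmonic, and the resulting locally uniform approximation of $u_0$ holds in $C^\infty_{\rm loc}$. For the last assertion, start from a section given by Lemma \ref{dirichlet}(2).
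\end{proof}
\begin{corollary}\label{ES}
Theorem \ref{thmD} holds.
\end{corollary}
\begin{proof}
Apply Theorem \ref{runge} to $\tilde M\times_{\pi_1(M)}X$. Given a map $f:M\to M'$, let $X$ be the universal cover of $M'$ with the action induced by $f$. An equivariant harmonic map descends to $M$, and it is homotopic to $f$ along geodesics.
\end{proof}

\section{Harmonic metrics over noncompact manifolds}
\subsection{Preliminaries}
Write $\delta_H=\nabla_H-\psi_H$ and $\tau_H=2\nabla_H^\ast\psi_H=-2\tr_g\nabla\psi_H$. The operators $\nabla$ and $\delta_H$ act on $\End(E)$ as derivations. For the inner product $(a,b)=\mathrm{Re}\tr(ab^\ast)$ defined by $H$ we have
\begin{equation}\label{basic}
d(a,b)=(\nabla a,b)+(a,\delta_Hb),\qquad\nabla(a^\ast)=(\delta_Ha)^\ast,\qquad\tr_g(\nabla\delta_H-\delta_H\nabla)=\ad\tau_H.
\end{equation}
A harmonic metric on $E$ induces a harmonic metric on $\End(E)$. If $H=Kf$, that is, $H(\cdot,\cdot)=K(f\cdot,\cdot)$, then by \cite[Section 2.1]{WZ23}
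\begin{equation}\label{change}
\psi_H=\psi_K-\tfrac12f^{-1}\delta_Kf,\qquad\tau_H=\tau_K+\tr_g\nabla(f^{-1}\delta_Kf).
\end{equation}
The metrics on the fibres of $E$ form a Hadamard bundle, with geodesics $t\mapsto Ke^{ts}$ and $\dist(K,Ke^s)=|s|$. In normal coordinates and a radially parallel frame at $x$, we have $\tau_H(x)=\sum\pa_i(H^{-1}\pa_iH)(x)$. So $\tau_H$ is the tension field of $H$ as a section of this bundle.

Let $S$ be an invariant sub-bundle, with $H$-orthogonal projection $\pi_S$, and put $\alpha_{S,H}=-2\tr(\pi_S\psi_H)$. If $\beta$ is the off-diagonal block of $\nabla$ with respect to $S\oplus S^\perp$, then $\nabla\pi_S=-\beta$, and the off-diagonal blocks of $\psi_H$ are $\beta/2$ and $\beta^\ast/2$. From this, and from \eqref{change} applied to $S$, we get
\begin{equation}\label{sub}
\Div\alpha_{S,H}=\tr(\pi_S\tau_H)+|\nabla\pi_S|^2,\qquad\alpha_{S,H}-\alpha_{S,K}=d\log\det\bigl((K|_S)^{-1}H|_S\bigr).
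\end{equation}

Suppose that $\nabla$ is regular on a connected open set $U$. Then $\fh$ is an invariant sub-bundle of $\End(E)|_U$. By the Ambrose--Singer theorem, $\fh_x$ is spanned by the identity and the holonomy Lie algebra of $\nabla|_U$. So the associative algebra $\cA_x$ generated by $\fh_x$ is the span of the restricted holonomy group. The algebras $\cA_x$, their commutants $\cB_x$ and their Jacobson radicals $\cR_x$ form invariant sub-bundles. The bundle $\cB$ is flat, since it commutes with $F$. Local semi-simpleness on $U$ is equivalent to $\cR=0$, and also to semi-simpleness on the universal cover of $U$.

\subsection{An interior estimate}
\begin{proposition}\label{KO}
Let $\nabla$ be regular on an open set $U$, let $Q\subset U$ be compact, and let $K$ be a fixed metric. There is a constant $C$ such that every harmonic metric $H$ over $U$ satisfies
\[
|a|_H\leq C|a|_K\qquad\text{for all }x\in Q\text{ and }a\in\cA_x.
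\]
\end{proposition}
\begin{proof}
Since $\fh$ generates $\cA$ and the norm is submultiplicative, it suffices to bound a local frame of $\fh$. Work on a small coordinate ball, where $\fh$ has a frame $\{a_\mu\}$ consisting of $\id$ and sections of the form $\nabla_{i_1}\cdots\nabla_{i_l}F_{ij}$. Norms, adjoints and $\delta$ refer to $H$, and constants do not depend on $H$. Put
\[
N=\sum_\mu|a_\mu|^2\geq1,\qquad P^2=N+\sum_\mu|\delta a_\mu|^2.
\]
Every fixed smooth section $b$ of $\fh$ satisfies $|b|\leq C\sqrt N$ and $|\delta b|\leq CP$, and $\nabla_ib$ is again such a section. Also $|dN|\leq C\sqrt NP$. Since $\tau_H=0$, \eqref{basic} gives
\[
\Delta|a_\mu|^2=2(\tr_g\delta\nabla a_\mu,a_\mu)+|\nabla a_\mu|^2+|\delta a_\mu|^2,
\]
and hence
\begin{equation}\label{DN}
\Delta N\geq\tfrac12P^2-CN.
\end{equation}
Fix a cut-off function $0\leq\eta\leq1$ supported in the ball and equal to $1$ near its centre. Multiply the inequality $\Delta N^{q+1}\geq(q+1)N^q\Delta N$ by $\eta^p$ and integrate. For $q\geq0$ and $p\geq2$ this gives
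\begin{equation}\label{cacc}
\int\eta^pN^qP^2\leq C\int\eta^{p-2}N^{q+1}.
\end{equation}

Let $b=F_{ij}$ and $c=[b,b^\ast]$. The Ricci identity says that
\[
c=\nabla_i\nabla_jb^\ast-\nabla_j\nabla_ib^\ast.
\]
We have $|\nabla b^\ast|=|\delta b|\leq CP$, $|c|\leq CN$ and $|\delta c|\leq C\sqrt NP$. Pair the Ricci identity with $\eta^pc$, integrate by parts once, and use \eqref{cacc} with $q=1/2$:
\[
\int\eta^p|c|^2\leq C\int\bigl(\eta^p\sqrt NP^2+\eta^{p-1}NP\bigr)\leq C\int\eta^{p-2}N^{3/2}.
\]
A normal nilpotent matrix is zero. By homogeneity, $|b|^2\leq C(|[b,b^\ast]|+\varrho^2)$, where $\varrho$ is the spectral radius of $b$. Since $\varrho$ does not depend on $H$, we obtain
\begin{equation}\label{F4}
\int\eta^p|F_{ij}|^4\leq C\int\eta^{p-2}N^{3/2}.
\end{equation}

Put $I_p=\int\eta^pN^2$. We claim that for $b=\nabla_{i_1}\cdots\nabla_{i_l}F_{ij}$, every $k\geq0$, and all $p$ large enough in terms of $k$ and $l$,
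\begin{equation}\label{claim}
\int\eta^{p-k}N|b|^2\leq CI_p^{1-2^{-l-3}}.
\end{equation}
For $l=0$, by \eqref{F4} the left side is at most $CI_p^{1/2}(\int\eta^{p-2k-2}N^{3/2})^{1/2}$. By H\"older's inequality this is at most $CI_p^{7/8}$ once $p-2k-2\geq3p/4$. For the inductive step, integration by parts and \eqref{cacc} with $q=1$ give
\begin{align*}
\int\eta^{p-k}N|\nabla_ib|^2&\leq C\int\eta^{p-k-1}NP|b|\\
&\leq C\Bigl(\int\eta^{p-2k-4}N|b|^2\Bigr)^{1/2}\Bigl(\int\eta^{p+2}NP^2\Bigr)^{1/2}
\leq CI_p^{1-2^{-l-4}}.
\end{align*}
This proves \eqref{claim}. For $b=\id$ we have $\int\eta^pN|b|^2\leq CI_p^{1/2}$. Summing over the frame, with $k=0$ and one large $p$, we find $I_p\leq C(1+I_p)^{1-\theta}$ for some $\theta>0$. Hence $I_p\leq C$. By \eqref{DN} and the local maximum principle, $N\leq C$ near the centre of the ball.
\end{proof}

\subsection{Harmonic metrics}\label{sec:exist}
Suppose first that $\nabla$ is locally semi-simple on all of $M$. Write $A=\cA_x$, $B=\cB_x$ and $Z=A\cap B$, so that $A=[A,A]\oplus Z$ and $B=[B,B]\oplus Z$. Call a metric on $E_x$ \emph{adapted} if $A^\ast=A$. Adapted metrics exist by Wedderburn's theorem, and for them $B^\ast=B$ too.

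Let $H$ be adapted and $s$ self-adjoint. Then $He^s$ is adapted if and only if conjugation by $e^s$ preserves $A$, which happens if and only if $\ad s$ preserves $A$. Derivations of $A$ are inner, so this means that $s\in A+B$. The self-adjoint part of $A+B$ is
\[
\fp_A\oplus\fp_B\oplus\fp_Z,
\]
where the summands are the self-adjoint parts of $[A,A]$, $[B,B]$ and $Z$. They are mutually orthogonal, mutually commuting Lie triple systems, and $\fp_Z$ is the real span of the projections onto the isotypic components of the $A$-module $E_x$. So the adapted metrics form a totally geodesic submanifold, which is a Riemannian product $X_A\times X_B\times X_Z$. The factors through $H$ are $H\exp\fp_A$, $H\exp\fp_B$ and $H\exp\fp_Z$.

Parallel transport respects this description. Hence adapted metrics are the sections of a product of Hadamard bundles
\begin{equation}\label{product}
\cX_A\times_M\cX_B\times_M\cX_Z,
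\end{equation}
and an adapted metric is harmonic if and only if its three components are. The restricted holonomy group is connected and lies in $A$, so its orbits are tangent to $\fp_A\oplus\fp_Z$. Therefore $\cX_B$ is flat.

\begin{proposition}\label{local}
If $\nabla$ is locally semi-simple on the noncompact manifold $M$, it admits an adapted harmonic metric.
\end{proposition}
\begin{proof}
The bundle $\cX_B$ has a harmonic section by Theorem \ref{runge}. The bundle $\cX_Z$ is an affine bundle modelled on $\fp_Z$, and $\tau(u+z)=\tau(u)+\Delta z$. The isotypic projections are locally parallel, so sections $z$ of $\fp_Z$ are functions on a finite cover of $M$. Solving a Poisson equation on that cover gives a harmonic section of $\cX_Z$.

Let $K$ be an adapted metric with these two components. Solve Dirichlet problems for $\cX_A$ on an exhaustion $\Omega_j$. We obtain harmonic metrics $H_j=Ke^{s_j}$ over $\Omega_j$ with $s_j\in\fp_A$. Since $|a|_{H_j}=|e^{\ad s_j/2}a|_K$, Proposition \ref{KO} bounds the eigenvalues of $\ad s_j|_A$ from above, locally uniformly. This operator is self-adjoint and trace-free, so it is bounded. The map $s\mapsto\ad s|_A$ is injective on $[A,A]$, so the $s_j$ are locally uniformly bounded. Now apply Lemma \ref{dirichlet}(1).
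\end{proof}

To extend a harmonic metric from the ends to the whole manifold, we use the following version of the analytic stability criteria of \cite{Si88,Mo20,WZ21}. It holds for an arbitrary connection.
\begin{lemma}\label{stable}
Let $K$ be a metric such that $\tau_K$ is trace-free and compactly supported. Suppose that every nontrivial invariant sub-bundle $S$ satisfies
\begin{equation}\label{stab}
\int_M\bigl(|\nabla\pi_S|^2+\tr(\pi_S\tau_K)\bigr)>0,
\end{equation}
the value $+\infty$ being allowed. Then $(E,\nabla)$ admits a harmonic metric.
\end{lemma}
\begin{proof}
Norms and $\delta$ refer to $K$. Let $Ke^{s_j}$ be harmonic on an exhaustion $\Omega_j$, with $s_j=0$ on $\pa\Omega_j$, and extend $s_j$ by zero. The trace of \eqref{change} shows that $\tr s_j=0$. By Lemma \ref{dirichlet}(1), it suffices to rule out that $m_j=\max|s_j|\to\infty$. Suppose this happens, and put $u_j=s_j/m_j$. By \eqref{comp}, $\Delta|u_j|\geq-|\tau_K|/m_j$ in $\Omega_j$. So $|u_j|$ attains its maximum $1$ on $\supp\tau_K$, and the $L^2$ norm of $u_j$ on a fixed compact neighbourhood of this set is bounded away from zero.

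Pairing \eqref{change} with $s_j$ gives $\int(e^{-s_j}\delta e^{s_j},\delta s_j)=\int(\tau_K,s_j)$. We have $e^{-s}\delta e^s=\varphi(\ad s)\delta s$, where $\varphi(t)=(1-e^{-t})/t\geq1/(1+t^+)$. Hence
\[
\int_M\bigl((m_j^{-1}+(\ad u_j)^+)^{-1}\delta u_j,\delta u_j\bigr)\leq\int_M(\tau_K,u_j).
\]
As $|u_j|\leq1$, a subsequence converges weakly in $W^{1,2}_{\rm loc}$ and almost everywhere to a bounded trace-free $u\neq0$. By lower semicontinuity, for every $\epsilon>0$,
\begin{equation}\label{limit}
\int_M\bigl((\epsilon+(\ad u)^+)^{-1}\delta u,\delta u\bigr)\leq\int_M(\tau_K,u).
\end{equation}
Letting $\epsilon\to0$, we see that almost everywhere $\delta u$ lies in the sum of the positive eigenspaces of $\ad u$. So $d\tr u^k=k\tr(u^{k-1}\delta u)=0$, and $u$ has constant eigenvalues $c_1<\dots<c_l$ with $l\geq2$. Its spectral projections $p_a$ are polynomials in $u$.

The blocks $p_a(\delta u)p_b$ vanish unless $a>b$, so the blocks of $\nabla u=(\delta u)^\ast$ vanish unless $a<b$. Since $\nabla u-\delta u=2[\psi_K,u]$, we get $\nabla u=2\sum_{a<b}p_a[\psi_K,u]p_b$. By bootstrapping, as in \cite{WZ23}, $u$ is smooth. For $a\neq b$ we have $p_a(\nabla u)p_b=(c_b-c_a)\beta_{ab}$, where $\beta_{ab}=p_a\circ\nabla\circ p_b$. So $\beta_{ab}=0$ for $a>b$. Thus the image $S_k$ of $p_1+\dots+p_k$ is invariant, and $|\nabla\pi_{S_k}|^2=\sum_{a\leq k<b}|\beta_{ab}|^2$.

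As $\epsilon\to0$, the integrand on the left of \eqref{limit} increases to $\sum_{a<b}(c_b-c_a)|\beta_{ab}|^2$. Also $u=c_l\id-\sum_{k<l}(c_{k+1}-c_k)\pi_{S_k}$. Therefore
\[
\sum_{k<l}(c_{k+1}-c_k)\int_M\bigl(|\nabla\pi_{S_k}|^2+\tr(\pi_{S_k}\tau_K)\bigr)\leq0,
\]
which contradicts \eqref{stab}.
\end{proof}

It remains to construct such a metric $K$. We call $(E,\nabla)$ \emph{indecomposable} if it is not the direct sum of two nonzero invariant sub-bundles.
\begin{proposition}\label{background}
If $(E,\nabla)$ is indecomposable and semi-simple at infinity, there is a metric $K$ satisfying the hypotheses of Lemma \ref{stable}.
\end{proposition}
\begin{proof}
Choose a Runge domain $\Omega$ such that $\nabla$ is locally semi-simple on $U=M\setminus\ol\Omega$. Proposition \ref{local}, applied to each component, gives an adapted harmonic metric $H$ over $U$. Fix $\chi\in C_c^\infty(M)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\ol\Omega$. Let $\cS$ be the set of nontrivial invariant sub-bundles of $E$ over $M$. Taking the fibre at one point identifies $\cS$ with a closed subset of a finite union of Grassmannians, so $\cS$ is compact. Put
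\[
\alpha^\circ_{S,H}=\alpha_{S,H}-\frac{\rank S}{r}\,\alpha_{E,H},\qquad\Theta(S,H)=-\int_U\langle d\chi,\alpha^\circ_{S,H}\rangle.
\]
The function $\Theta$ is continuous in $S$ and in $H\in C^1(\supp d\chi)$. We shall modify $H$, keeping it harmonic, so that
\begin{equation}\label{goal}
\Theta(S,H)+\int_U(1-\chi)|\nabla\pi_S|^2>0\qquad\text{for all }S\in\cS.
\end{equation}

This is enough. Indeed, take a metric over $M$ that equals $H$ near $\supp(1-\chi)$, and solve a Poisson equation to find a conformal multiple $K$ with $\tr\tau_K=0$. A conformal change affects neither the trace-free part of the tension, nor $\alpha_S^\circ$, nor $|\nabla\pi_S|$. So $\tau_K$ vanishes on $\supp(1-\chi)$. By \eqref{sub}, the integrand in \eqref{stab} is $\Div\alpha^\circ_{S,K}$. Writing $1=\chi+(1-\chi)$ and integrating the first term by parts shows that its integral is the left side of \eqref{goal}.

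\smallskip\noindent\emph{Step 1.} Choose $h\in C^\infty(M)$ such that $\Delta h$ is nonnegative, nonzero and supported in $\Omega$. Then $-\int_U\langle d\chi,dh\rangle=\int_M\Delta h>0$, so some component $W$ of $U$ satisfies $-\int_W\langle d\chi,dh\rangle>0$. We shall change $H$ only on $W$.

Group the isotypic components over $W$ into their monodromy orbits. This gives a decomposition $E|_W=E_1\oplus\dots\oplus E_m$, whose projections $e_i$ are parallel sections of $\fp_Z$. Let $\cS_0$ consist of those $S\in\cS$ whose fibres over $W$ are sums of isotypic components. For such $S$ we have $S|_W=\bigoplus_{i\in I}E_i$ for some set $I$, so $\cS_0$ is finite.

Fix $x\in W$. For $i\neq j$, draw an arrow $i\to j$ if $e_j\gamma e_i\neq0$ for some holonomy transformation $\gamma$ along a loop in $M$ based at $x$. For $S\in\cS_0$, no arrow leaves $I$. At least one arrow enters $I$, since otherwise $S$ would have an invariant complement. Hence
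\[
\zeta=\sum_{i\to j}\Bigl(\frac{e_j}{\rank E_j}-\frac{e_i}{\rank E_i}\Bigr)
\]
is parallel and trace-free, and $\tr(\zeta|_S)\geq1$ for all $S\in\cS_0$. The metric $He^{th\zeta}$ is adapted and harmonic over $W$. By \eqref{sub}, passing to it adds $t\tr(\zeta|_S)dh$ to $\alpha^\circ_{S,H}$. Taking $t$ large, we may assume that $\Theta(S,H)>1$ on $\cS_0$. Then
\[
\cS_1=\{S\in\cS:\Theta(S,H)\leq1\}
\]
is compact and disjoint from $\cS_0$. If it is empty, \eqref{goal} holds. Otherwise, fix $\Lambda>0$ with $\Theta(\cdot,H)\geq-\Lambda$ on $\cS$.

\smallskip\noindent\emph{Step 2.} Let $\Omega_1$ be a Runge domain of the manifold $W$ that contains $W\cap\supp d\chi$. Let $D$ be a ball in $W\setminus(\ol\Omega_1\cup\supp\chi)$, and trivialize the flat bundles $\cB$ and $\cX_B$ over $D$. For an adapted metric, $S^\perp$ is $\cA$-invariant, so $\pi_S\in\cB$. Neither $\pi_S$ nor the norm on $\cB$ changes when the metric moves in the factors $X_A$ and $X_Z$. So $\pi_S=\Pi_S(y)$, where $y$ is the $X_B$-component of the metric and $\Pi_S:X_B\to B$ is smooth, and $|\nabla\pi_S|=|d(\Pi_S\circ y)|_y$.

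Fix $y_0\in X_B$ and write $\pi=\Pi_S(y_0)$. The derivative of $\Pi_S$ at $y_0$ in the direction $b\in\fp_B$ is $\pi b(1-\pi)$. If it vanishes for all $b\in\fp_B$, then $\pi$ commutes with every self-adjoint element of $B$. Applying this to $c+c^\ast$, where $c=\pi b(1-\pi)$ and $b\in B$ is arbitrary, we find that $\pi$ is central. This means that $S\in\cS_0$. Let $\gamma_1,\dots,\gamma_k$ be geodesics through $y_0$ whose velocities form a basis of $\fp_B$. By compactness of $\cS_1$, there is $c_0>0$ such that every $S\in\cS_1$ satisfies
\[
|(\Pi_S\circ\gamma_l)'(t)|\geq c_0\qquad\text{for some $l$ and all }|t|\leq c_0.
\]

Take balls $D_1,\dots,D_k\Subset D$ with disjoint closures. Using rapidly oscillating boundary values, choose harmonic functions $h_l$, smooth on $\ol D_l$, with $|h_l|\leq c_0$ and $c_0^2\int_{D_l'}|dh_l|^2>\Lambda+2$ for some $D_l'\Subset D_l$. The union $\Omega_1\cup D_1\cup\dots\cup D_k$ is a Runge domain of $W$. Over it, consider the harmonic section of $\cX_B$ which is the component of $H$ on $\Omega_1$ and $\gamma_l\circ h_l$ on $D_l$. Approximate it by a harmonic section over $W$, using Theorem \ref{runge}, and substitute this section for the $\cX_B$-component of $H$.

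If the approximation is close enough, the new harmonic metric $H'$ satisfies
\[
|\Theta(S,H')-\Theta(S,H)|<1\quad(S\in\cS),\qquad\int_D|\nabla\pi_S|^2_{H'}>\Lambda+1\quad(S\in\cS_1).
\]
So $H'$ satisfies \eqref{goal}, both for $S\notin\cS_1$ and for $S\in\cS_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The compact case is \cite[Theorem 1.1]{WZ23}. Let $M$ be noncompact, and write $E$ as a direct sum of indecomposable invariant sub-bundles. The space $\fh_x$ of a summand is the image of that of $E$ under restriction, and restriction commutes with parallel transport. So each summand is semi-simple at infinity. It has a harmonic metric by Proposition \ref{background} and Lemma \ref{stable}. The orthogonal sum of these metrics is harmonic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
For a projectively flat connection, $\fh=\mathbb{K}\id$, so Theorem \ref{thmA} applies. The restricted holonomy group is normal in the holonomy group. By Clifford's theorem, a semi-simple regular connection is therefore locally semi-simple, and Theorem \ref{thmA} applies again.
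\end{proof}

\subsection{Obstructions}\label{sec:obstr}
Fix an exhaustion of $M$ by connected Runge domains $\Omega_1\Subset\Omega_2\Subset\cdots$, and put $\Sigma_k=\pa\Omega_k$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Proposition \ref{local} shows that (1) implies (2), and (2) clearly implies (3). Assume that (1) fails, so that $\cR\neq0$. We construct a complete metric $g$ for which no harmonic metric exists.

Take collars $\Sigma_k\times[0,1]\subset\Omega_{k+1}\setminus\Omega_k$ with $\Sigma_k\times\{0\}=\pa\Omega_k$, and a Riemannian metric which is a product $dt^2+g_k$ on each of them. We obtain $g$ by replacing $dt^2$ with $\ell_k(t)^2dt^2$, where $\ell_k\geq1$ and $\ell_k=1$ outside $(\frac13,\frac23)$. The lengths $L_k=\int_0^1\ell_k\,dt$ will be chosen inductively. A divergent path crosses all but finitely many collars, so $g$ is complete.

Fix a metric $K$ on $E$ and a point $x_0\in\Omega_1$. Suppose that $H$ is harmonic for $g$. Use the induced metrics on $\End(E)$, and put $v=\log\det((K|_\cR)^{-1}H|_\cR)$ and $\alpha=\alpha_{\cR,K}$. The form $\alpha$ depends on neither $g$ nor $H$, and \eqref{sub} gives
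\begin{equation}\label{radical}
\Div(dv+\alpha)=|\nabla\pi_\cR|^2.
\end{equation}
Let $C_k$ denote constants that may depend on $\ell_1,\dots,\ell_{k-1}$, but not on $H$ or on $\ell_k,\ell_{k+1},\dots$. By Proposition \ref{KO}, $v\leq C_k$ on $\ol\Omega_k$ and on $\Sigma_k\times\{1\}$. By \eqref{radical}, $\Delta v\geq-C_k$ in $\Omega_k$. So $v(x_0)\leq C_k+\int_{\Sigma_k}v\mathcal{P}$, where $\mathcal{P}$ is the Poisson kernel of $\Omega_k$ at $x_0$. Since $\mathcal{P}$ is bounded below by a positive constant and $v$ is bounded above, it follows that
\[
\int_{\Sigma_k\times\{0\}}v\geq-C_k(1+|v(x_0)|).
\]
Test \eqref{radical} against the function which is $1$ on $\Omega_k$, decreases to $0$ linearly in arc length across the $k$-th collar, and vanishes beyond it. With $d\sigma$ the area element of $g_k$, we get
\[
\int_{\Omega_k}|\nabla\pi_\cR|^2\leq\frac1{L_k}\int_{\Sigma_k}\int_0^1\bigl(\pa_tv+\alpha(\pa_t)\bigr)\,dt\,d\sigma\leq\frac{C_k(1+|v(x_0)|)}{L_k}.
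\]
Choose $L_k\geq kC_k$, with the last constant $C_k$. Letting $k\to\infty$, we see that any harmonic metric for $g$ satisfies $\nabla\pi_\cR=0$.

This means that $[\psi_H,\cR]\subseteq\cR$. Consequently $\psi_H$ preserves the invariant sub-bundle $S=\cR E$. So $S^\perp$ is invariant under $\nabla$, and hence under $\cA$. Then $\cR S^\perp\subseteq S\cap S^\perp=0$, which gives $\cR E=\cR^2E$. As $\cR$ is nilpotent, $\cR E=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $e_{12},e_{21}$ be the elementary $2\times2$ matrices and let $D\Subset\Omega_1$ be a ball. For $k\geq2$, take thin disjoint collars $\Sigma_k\times(-1,1)$ away from $\ol\Omega_1$, and Morse functions $f_k$ on $\Sigma_k$. Put $\omega_k=\chi(t)\,t\,df_k$, where $\chi\in C_c^\infty(-1,1)$ equals $1$ near $0$. Let $\omega'$ be a non-closed $1$-form supported in $D$. With constants $\lambda_k>0$ to be chosen, define
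\[
\nabla=d+\omega'e_{21}+\sum_{k\geq2}\lambda_k\omega_ke_{12}.
\]
The second coordinate line is parallel over $\Omega_1$, and the first is parallel over the connected set $M\setminus\ol D$. An invariant line bundle is preserved by the curvature. So it is the second coordinate line where $d\omega'\neq0$, and the first where $d\omega_2\neq0$. Join two such points by a path that runs first in $\Omega_1$ and then in $M\setminus\ol D$. Parallel transport along this path gives a contradiction. The same argument applies to a lift of the path, so $\nabla$ is simple on $M$ and on its universal cover.

Near $\Sigma_k$, the form $d\omega_k=dt\wedge df_k$ vanishes to at most first order at every point. So the connection $d+\omega_ke_{12}$ is regular there, with $\fh$ spanned by $\id$ and $e_{12}$. By Proposition \ref{KO}, its harmonic metrics satisfy $|e_{12}|\leq C_k$ on $\Sigma_k$. Conjugating by the constant matrix $\mathrm{diag}(\lambda_k,1)$, we find that every harmonic metric $H$ for $\nabla$ satisfies
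\[
v:=\log|e_{12}|_H^2\leq2\log(C_k/\lambda_k)\qquad\text{on }\Sigma_k,
\]
where $C_k$ does not depend on the $\lambda_j$. Outside $\ol D$ the section $e_{12}$ is parallel, so $v$ is subharmonic there by \eqref{sub}.

Fix $x_0\in\Omega_2\setminus\ol\Omega_1$. Let $w_k$ be the harmonic function on $\Omega_k\setminus\ol\Omega_1$ that equals $0$ on $\Sigma_1$ and $1$ on $\Sigma_k$. Since $\Omega_1$ is Runge, $w_k(x_0)>0$. Choose $\lambda_k$ so that $2\log(C_k/\lambda_k)\leq-k/w_k(x_0)$. The maximum principle gives $v(x_0)\leq\max_{\Sigma_1}v^+-k$ for every $k$, which is impossible.
\end{proof}

\end{document}
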